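# Frequency and damping of condensate oscillations in population-imbalanced lattice Fermi gases beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study molecular oscillations in a Feshbach-coupled, population-imbalanced Fermi gas in an optical lattice, using the full quantum Hamiltonian. Mean-field theory predicts an undamped oscillation whose frequency measures the imbalance. We obtain the exact mean frequency in every dimension and prove the linear frequency–detuning law, with its first correction, at large positive detuning. We then prove that an undamped frequency cannot vary continuously with the chemical-potential imbalance. This holds for all couplings and detunings, at every positive temperature in one dimension and at high temperature in two. In one dimension, the shift of a line with imbalance gives a lower bound on its width. At zero temperature we treat a broad-resonance limit in one, two and three dimensions. There the oscillation generically dies out in breached-pair and Fulde–Ferrell states, and survives in the unpolarized state when the gap is large enough.

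## I. Introduction

A Fermi gas with unequal spin populations must accommodate its excess atoms. It may separate into phases, or form a breached-pair (BP) or Fulde–Ferrell (FF) state [1]. These states are hard to identify directly, which makes dynamical signatures valuable.

Mukherjee and Dasgupta [2] proposed such a signature for the two-channel Hubbard model. Their linearized mean-field equations give a molecular condensate that oscillates indefinitely beyond a threshold detuning. The frequency is nearly linear in the detuning and depends on the imbalance. Persistent oscillations also occur in integrable [3] and nonintegrable [4] mean-field pairing dynamics, and the lattice two-body problem has sharp molecular bound states [5]. These results do not decide whether the oscillation survives in the many-body problem.

General theorems do not decide it either. The absence of equilibrium time crystals [6] concerns long-range order in time and allows undamped linear response. Undamped response does occur in some interacting chains [7].

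Here we show that the two features of the proposed signal, persistence and sensitivity to imbalance, compete. A signal lasting a time $\tau$ fixes its frequency to within $1/\tau$. It samples only about $\tau^d$ sites, whose thermal fluctuations fix the imbalance to within $\tau^{-d/2}$. For $d=1$ these accuracies are incompatible, and a finer argument handles the marginal case $d=2$.

We borrow one device from Medenjak, Karrasch and Prosen [8], who bounded diffusion constants by decomposing a system of light-cone size into magnetization sectors (see also [9]). To our knowledge, the restrictions on frequencies and linewidths derived here are new. At zero temperature the mechanism is the orthogonality catastrophe [10], which a pairing gap is known to suppress for heavy impurities [11]. We show that the closed-channel molecule itself acts as such an impurity.

Section II defines the model and Sec. III its variants. Section IV gives the frequency law and Sec. V the effects of imbalance. The proofs are in Sec. VI and the Appendix. Section VII discusses the scope of the results.

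## II. Model Hamiltonian and response

On a periodic cubic lattice of side $L$ in $d$ dimensions, with $\hbar=k_B=1$, we take

$$
\begin{aligned}
K={}&-t\sum_{j,e,\sigma}\big(e^{iq\cdot e/2}a^\dagger_{j\sigma}a_{j+e,\sigma}+{\rm h.c.}\big)-hM\\
&+\sum_j\Big[g_1n_{j\uparrow}n_{j\downarrow}-\mu n_j+\delta\, b_j^\dagger b_j+g_2(b_j^\dagger O_j+O_j^\dagger b_j)+\Delta(O_j+O_j^\dagger)\Big].
\end{aligned}\tag{1}
$$

Here $t>0$, $e$ runs over the $d$ unit vectors, $O_j=a_{j\downarrow}a_{j\uparrow}$, $n_j=n_{j\uparrow}+n_{j\downarrow}$ and $M=N_\uparrow-N_\downarrow$. The chemical potentials are $\mu_{\uparrow,\downarrow}=\mu\pm h$, and $\delta=\epsilon_b-2\mu$, where $\epsilon_b$ is the Feshbach detuning. There is no cutoff on the number of molecules, so equilibrium requires $\delta>0$.

For $\Delta=0$, Eq. (1) is the Hamiltonian of Ref. [2], in the gauge where molecules of momentum $q$ form the uniform mode $b=L^{-d/2}\sum_jb_j$. We define $O$ in the same way. The optional static pair field $\Delta$ allows a paired background in any dimension.

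Averages are taken in the Gibbs state at $T=1/\beta$, with $T=0$ understood as a limit. We write

$$n=\langle n_j\rangle,\qquad m=\langle M\rangle/L^d,\qquad \lambda=g_2^2/\delta .$$

The imbalance is varied through $h$, with all other parameters fixed.

The response to a small displacement of the molecular field is $G(\tau)=\langle[b(\tau),b^\dagger]\rangle$. This is the exact counterpart of the fluctuation studied in Ref. [2]. Let $\mathcal LX=[X,K]$. Then

$$\mathcal Lb=\delta b+g_2O,\qquad [\mathcal Lb,b^\dagger]=\delta,\qquad [O_j,O_j^\dagger]=1-n_j.\tag{2}$$

In terms of the eigenvalues $E_k$ of $K$ and their Gibbs weights $p_k$, define

$$\nu_h=\frac1\delta\sum_{k,l}(p_k-p_l)(E_l-E_k)\,|\langle k|b|l\rangle|^2\;\mathrm{Dirac}_{E_l-E_k}.\tag{3}$$

Every term is nonnegative, and Eq. (2) makes the total weight one. Thus $\nu_h$ is a probability measure on frequencies, and

$$\varphi_h(\tau):=\int e^{-i\omega\tau}d\nu_h(\omega)=\frac i\delta\,\dot G(\tau).\tag{4}$$

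We call $\omega$ an *undamped frequency* if the $L\to\infty$ limit of $\nu_h$ has a point mass at $\omega$.

The anomalous response $\langle[b(\tau),b]\rangle$ adds no further such frequencies. By Cauchy–Schwarz, its analogue of Eq. (3) has weight at most $[\nu_h(S)\nu_h(-S)]^{1/2}$ on any set $S$. A persistent linear oscillation of the condensate fraction therefore requires an undamped frequency.

## III. Variants of the imbalanced system

### A. Dimension and temperature

At $T>0$ we need local averages to be insensitive to distant boundaries. Let $B_r=\{j:|j|_\infty\le r\}$.

**Property (B).** There is a function $\varepsilon(r)$, decaying faster than every power, such that

$$|\langle X\rangle_L-\langle X\rangle_{L'}|\le\varepsilon(r)\|X\|$$

for every bounded, fermion-even $X$ on $B_r$, all $L,L'\ge5r$, and all $h$ under consideration.

**Lemma 1.** Property (B) holds in $d=1$ for every $T>0$. It holds in $d=2$ for $T\ge c_0t$, where $c_0$ is an absolute constant. In both cases $\varepsilon$ depends only on $\beta t$.

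Closely related results for chains are in Refs. [12, 13]. The Appendix proves the form we need, with unbounded molecule numbers.

### B. Pairing phases

At $T=0$ we describe the phases by the quadratic Hamiltonian $K_B$, obtained from Eq. (1) by deleting the molecules and the $g_1$ term. Put $\xi_k=-2t\sum_e\cos k_e-\mu$. In the Nambu variables $(a_\uparrow,a_\downarrow^\dagger)$, the one-particle operator is $\mathfrak h-h$, where

$$\mathfrak h(k)=\zeta_k+\bar\xi_k\sigma_z+\Delta\sigma_x,\qquad \bar\xi_k=\tfrac12(\xi_{q/2+k}+\xi_{q/2-k}),\qquad \zeta_k=\tfrac12(\xi_{q/2+k}-\xi_{q/2-k}).\tag{5}$$

The bands $E_\pm=\zeta_k\pm(\bar\xi_k^2+\Delta^2)^{1/2}$ are filled up to $h$.

If $h$ lies in a gap between the bands, the state is unpolarized. If $0<|m|<1$, then $h$ cuts a band and there is a Fermi surface. For $q=0$ this gives the BP1 and BP2 states, and for $q\ne0$ the FF state. For $\Delta=0$ we use the two free bands $\zeta_k\pm\bar\xi_k$, which describe the normal gas.

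## IV. Frequency as a function of detuning

**Theorem 1.** For every $d$, $L$, $q$, $h$, $T\ge0$ and all couplings, the mean frequency of $\nu_h$ is

$$\bar\omega=\epsilon_b-2\mu+\frac{g_2^2\,(1-n)}{\epsilon_b-2\mu}.\tag{6}$$

Now let $\delta\to\infty$ at fixed $t,g_1,g_2\neq0,\mu,\Delta,T$, and put $s_n^2=\langle n_j^2\rangle-n^2\le1$. Then, uniformly in $L$, $q$, $h$ and $\tau$,

$$|\varphi_h(\tau)-e^{-i\bar\omega\tau}|\le\tfrac12\big(s_n^2+o(1)\big)(\lambda\tau)^2+o(1)\,\lambda|\tau|.\tag{7}$$

The oscillation is therefore present in the interacting system. It is coherent for $\tau\ll\delta/g_2^2$, which spans many periods. The error in Eq. (7) is small enough to resolve the last term of Eq. (6).

The asymptotic line has slope exactly one and intercept $-(\mu_\uparrow+\mu_\downarrow)$. It has no additional constant proportional to $g_1$. The constant $g_1\alpha$ found in Ref. [2] is the large-detuning limit of the root that is discarded there. The pairing structure enters Eq. (6) only through $n$ and $\mu$.

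## V. Effects of the imbalance

### A. Undamped frequencies

**Theorem 2.** Let $d\le2$ and $T>0$, and suppose (B) holds for $h$ in an interval $I$. Then the set of frequencies that are undamped for at least one $h\in I$ has Lebesgue measure zero. In particular, every continuous branch $\omega(h)$ of undamped frequencies is constant.

By Lemma 1, this is unconditional in $d=1$, and in $d=2$ for $T\ge c_0t$. It holds for every $g_1$, $g_2$, $\Delta$, $q$ and $\delta>0$, however small the weight of the line.

### B. Linewidth and lifetime in one dimension

Let $I=[h_1,h_2]$ and $m_I=m(h_2)-m(h_1)$. For $0<Z\le1$, define in the infinite system

$$S(Z,\Gamma)=\{\omega:\ \nu_h([\omega-\Gamma,\omega+\Gamma])\ge Z\text{ for some }h\in I\}.$$

This is the set of positions taken by lines of weight $Z$ and half-width $\Gamma$.

**Theorem 3.** Let $d=1$ and $T>0$. There is an absolute constant $C$ such that, for $\Gamma\le\Gamma_0$,

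$$|S(Z,\Gamma)|\le\frac CZ\Big(\Gamma+\sqrt{\beta t\,|I|\,m_I\,\Gamma}\Big).\tag{8}$$

Here $\Gamma_0>0$ depends only on $Z,\beta,t,g_2,|I|$ and a lower bound on $\delta$.

Thus a line of weight $Z$ that moves continuously through a frequency range $\omega_I$ has

$$\Gamma\ \ge\ \min\Big\{\Gamma_0,\ \ cZ\omega_I,\ \ c\,\frac{T\,Z^2\,\omega_I^2}{t\,|I|\,m_I}\Big\},\tag{9}$$

with $c>0$ absolute. Combining this bound with the shift in Eq. (6) shows that the molecular line does lose coherence.

**Corollary.** Let $d=1$ and $T>0$, and take $\delta\to\infty$ as in Theorem 1. Suppose $|n(h_2)-n(h_1)|\ge a>0$ for all large $\delta$. Put

$$\Gamma_*=c\,\frac{a^2T}{t\,|I|}\,\frac{g_2^4}{\delta^2},\tag{10}$$

with $c$ a sufficiently small absolute constant. For each large $\delta$ there is an $h\in I$ at which no interval of half-width $\Gamma_*$ carries weight $1-a^2/64$ or more. At this $h$,

$$|\varphi_h(\tau)|^2\le1-a^2/100\quad\text{for some }0\le\tau\le32/(a\Gamma_*).$$

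The shortest coherence time over $I$ therefore lies between constant multiples of $\delta/g_2^2$ and $\delta^2/g_2^4$.

### C. Pairing phases at zero temperature

Consider the broad-resonance limit $\delta\to\infty$ with $\lambda=g_2^2/\delta$ fixed and $g_1=\lambda$. This is the zero crossing, where the background and induced contact interactions cancel. Take $T=0$, then this limit, then $L\to\infty$. At finite $L$, shift $h$ by $o(1)$ if needed to make the ground state of $K_B$ unique. Denote the limit of $e^{i\delta\tau}G(\tau)$ by $\mathcal G(\tau)$.

**Theorem 4.** The following hold in every dimension.

(a) Suppose $h$ cuts a band and is not a critical value of either band. If $\Delta\ne0$, suppose also that $\bar\xi_k$ does not vanish on the whole Fermi surface. Then, for all but finitely many $\lambda>0$, $\mathcal G(\tau)\to0$ as $\tau\to\infty$.

(b) If $h$ is at distance $E_0>0$ from the bands, then $|\mathcal G(\tau)|^2\ge1-2\lambda/E_0$ for all $\tau$. Moreover, $\mathcal G$ does not change as $h$ moves within the gap.

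Part (a) covers BP1, BP2, FF and normal states. For $q=0$ its condition on $\bar\xi_k$ is automatic. In part (b) the oscillation persists when $2\lambda<E_0$, but it carries no information about $h$.

## VI. Analysis of the frequency and the damping

### A. Sum rules: proof of Theorem 1

We use the standard method of spectral moments (see, e.g., [14]). Equations (2) and (3) give

$$\int\omega\,d\nu_h=\delta^{-1}\langle[\mathcal Lb,(\mathcal Lb)^\dagger]\rangle=\delta+\lambda(1-n),$$

which is Eq. (6). Since $(\mathcal L-\delta)b=g_2O$, they also give

$$\int(\omega-\delta)^2d\nu_h=\lambda D_1,\qquad\int\omega^2(\omega-\delta)^2d\nu_h=\lambda D_2,\tag{11}$$

where $D_1=\langle[\mathcal LO,O^\dagger]\rangle$ and $D_2=\langle[\mathcal L^2O,(\mathcal LO)^\dagger]\rangle$.

To bound these we need moments of the molecule number. The inequality $e^x-1\ge x$, applied term by term in the eigenbasis, gives $\langle X^\dagger\mathcal LX\rangle\le T\langle[X,X^\dagger]\rangle$. For $X=b_j$ and $X=b_j^2$ this reads

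$$\delta\langle b_j^\dagger b_j\rangle+g_2\langle b_j^\dagger O_j\rangle\le T,\qquad
\delta\langle b_j^{\dagger2}b_j^2\rangle+g_2\langle b_j^{\dagger2}b_jO_j\rangle\le T(2\langle b_j^\dagger b_j\rangle+1).$$

By Cauchy–Schwarz, both $\langle b_j^\dagger b_j\rangle$ and $\langle b_j^{\dagger2}b_j^2\rangle$ are $O(1/\delta)$.

Next,

$$\mathcal LO_j=R_j+g_2(1-n_j)b_j,\qquad \mathcal L^2O_j=\delta g_2(1-n_j)b_j+Q_j .$$

Here $R_j$ is a bounded local atomic operator, and $Q_j$ is local and at most quadratic in the molecular operators. Neither depends on $\delta$. Neither depends on $h$, because $O_j$ commutes with $M$. Only finitely many commutators per site contribute to $D_1$ and $D_2$, so

$$D_1=O(1),\qquad D_2=\delta g_2^2\langle(1-n_j)^2\rangle+O(\delta^{1/2}).$$

Put $x=(\omega-\delta)/\lambda$ and $A=\{\omega\ge\delta-\delta^{3/4}\}$. The two identities in Eq. (11) give, respectively,

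$$\int_{A^c}|x|\,d\nu_h=O(\delta^{-3/4}),\qquad\int_Ax^2d\nu_h\le\langle(1-n_j)^2\rangle+o(1).$$

The mean of $x$ is $1-n$. Hence $y=(\omega-\bar\omega)/\lambda$ satisfies

$$\int y\,d\nu_h=0,\qquad\int_Ay^2d\nu_h\le s_n^2+o(1),\qquad\int_{A^c}|y|\,d\nu_h=o(1).\tag{12}$$

Finally, set $u=\lambda\tau y$ and bound $|e^{-iu}-1+iu|$ by $u^2/2$ on $A$ and by $2|u|$ on $A^c$. Integration gives Eq. (7). ∎

### B. Reduction to the light cone

We use the Lieb–Robinson bound [15] in the following form. For bounded even operators on sites $j$ and $l$,

$$\|[X_j(s),Y_l]\|\le C\|X\|\|Y\|e^{v|s|-|j-l|}.$$

Restricting the evolution of $X_j$ to a region containing all sites within distance $R$ changes it by at most $C\|X\|R^de^{v|s|-R}$. The velocity is $v=c_dt$. On-site terms do not enter, even when unbounded, because the proof removes them by passing to the interaction picture. In Eq. (1), everything except the hopping is on-site.

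Call $F$ a *$\tau$-test function* if $0\le F\le1$ and $F(\omega)=\int e^{-i\omega s}d\varkappa(s)$, where $\varkappa$ is supported in $[-\tau,\tau]$ and has total variation at most one. An example is any translate of the Fejér function

$$F_\tau(\omega)=\frac{\sin^2(\omega\tau/2)}{(\omega\tau/2)^2}=\frac1\tau\int_{-\tau}^\tau\Big(1-\frac{|s|}\tau\Big)e^{-i\omega s}ds,\qquad\int F_\tau\,d\omega=\frac{2\pi}\tau .$$

We write $\nu[F]=\int F\,d\nu$.

**Lemma 2.** Assume (B). Then $\nu_h$ converges weakly as $L\to\infty$ to a probability measure that is weakly continuous in $h$. Let $\ell=5\lceil4v\tau\rceil$, and let $w_h(M)$ be the Gibbs distribution of $M$ on the torus of side $\ell$. There are probability measures $\nu^M$, independent of $h$, such that the limit satisfies

$$\Big|\nu_h[F]-\sum_Mw_h(M)\,\nu^M[F]\Big|\le e(\tau)\tag{13}$$

for every $\tau$-test function. The error $e(\tau)$ tends to zero as $\tau\to\infty$. It depends only on $d,t,g_2,\varepsilon$ and a lower bound on $\delta$.

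*Proof.* We first eliminate the unbounded operators. Let $\chi(u)=\sum_j\langle[O_j(u),O_0^\dagger]\rangle$ and $Y(s)=\langle[O(s),b^\dagger]\rangle$. Equation (2) and stationarity give

$$i\dot G=\delta G+g_2Y,\qquad i\dot Y=\delta Y+g_2\chi,$$

with $G(0)=1$ and $Y(0)=0$. Solving,

$$\varphi_h(s)=e^{-i\delta s}-g_2^2\int_0^s\Big(s-u+\frac i\delta\Big)e^{-i\delta(s-u)}\chi(u)\,du.\tag{14}$$

Take $|u|\le\tau$ and $r\ge4v\tau$. In $\chi(u)$, drop the sites with $|j|_\infty>r/2$ and restrict the evolution of the others to $B_r$. The error is at most $Cr^{2d}e^{-r/4}$. What remains is the average of an operator on $B_r$, of norm at most $Cr^d$, which is the same on every torus of side at least $5r$. By (B) and Eq. (14), the functions $\varphi_h$ on two such tori differ on $[-\tau,\tau]$ by at most

$$Cg_2^2(\tau^2+\tau/\delta)\,r^{2d}\big(e^{-r/4}+\varepsilon(r)\big).\tag{15}$$

Letting $r\to\infty$ shows that $\varphi_h$ converges, uniformly in $h$ and on bounded time intervals. Lévy's continuity theorem gives the first claim. Taking $r=\lceil4v\tau\rceil$ in Eq. (15) defines $e(\tau)$.

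On the torus of side $\ell$, both $K$ and $b$ commute with $M$. Within one sector, $h$ only shifts $K$ by a constant. Equation (3) therefore splits as $\sum_Mw_h(M)\nu^M$, with $\nu^M$ independent of $h$. Each $\nu^M$ has weight one, because $[\mathcal Lb,b^\dagger]=\delta$ is an operator identity. ∎

All dependence on $h$ now lies in the classical weights $w_h(M)\propto e^{\beta hM}w_0(M)$. We write $m_\ell$ for the value of $m$ on this torus.

### C. One dimension: proof of Theorems 3 and 2

We have $\partial_hw_h=\beta(M-\langle M\rangle)w_h$ and $\partial_h\langle M\rangle=\beta\operatorname{Var}M$. Two applications of Cauchy–Schwarz give

$$\int_I\sum_M|\partial_hw_h(M)|\,dh\le\int_I\sqrt{\beta\,\partial_h\langle M\rangle}\,dh\le\sqrt{\beta\ell\,|I|\,[m_\ell(h_2)-m_\ell(h_1)]}=:\Lambda .$$

It follows that $\sum_M\sup_{h\in I}w_h(M)\le1+\Lambda$.

Set $\tau=1/\Gamma$ and define

$$P(\omega)=\sum_M\Big(\sup_{h\in I}w_h(M)\Big)\,\nu^M[F_\tau(\cdot-\omega)].$$

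Then $\int P\,d\omega\le2\pi\Gamma(1+\Lambda)$.

Since $F_\tau\ge0.9$ on $[-\Gamma,\Gamma]$, Eq. (13) gives $P\ge0.9Z-e(\tau)\ge Z/2$ on $S(Z,\Gamma)$ when $\Gamma$ is small. Therefore

$$|S(Z,\Gamma)|\le4\pi\Gamma(1+\Lambda)/Z.$$

By (B), $|m_\ell-m|\le\varepsilon(\ell/5)$. Hence $\Lambda^2\le25\beta v|I|m_I/\Gamma+1$ for small $\Gamma$. This proves Eq. (8).

Undamped frequencies of weight at least $Z$ belong to $S(Z,\Gamma)$ for every $\Gamma$, so they form a null set. A countable union over $Z=1/k$ and over compact subintervals proves Theorem 2 for $d=1$. ∎

*Proof of the Corollary.* Let $Z=1-a^2/64$, which is at least $15/16$. Suppose that each $h\in I$ has a closed interval $J_h$ of half-width $\Gamma_*$ with $\nu_h(J_h)\ge Z$. By Eq. (12) and Cauchy–Schwarz,

$$\Big|\int_{J_h}y\,d\nu_h\Big|=\Big|\int_{J_h^c}y\,d\nu_h\Big|\le\frac a8+o(1).$$

Since $\Gamma_*=o(\lambda)$, the interval $J_h$ lies within $\lambda(2a/15+o(1))$ of $\bar\omega(h)$. By Eq. (6), a gap of length at least $\lambda a/2$ separates $J_{h_1}$ from $J_{h_2}$.

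Every $\omega$ in this gap belongs to some $J_h$. Otherwise the sets

$$\{h:\nu_h((-\infty,\omega])\ge Z\},\qquad\{h:\nu_h([\omega,\infty))\ge Z\}$$

would be nonempty, disjoint and cover $I$. They are closed by weak continuity, which contradicts the connectedness of $I$.

Thus $|S(Z,2\Gamma_*)|\ge\lambda a/2$. Since $m_I\le2$, this contradicts Eq. (8) when $c$ is small and $\delta$ is large.

At the resulting $h$,

$$\frac1\tau\int_{-\tau}^\tau\Big(1-\frac{|s|}\tau\Big)|\varphi_h(s)|^2ds=\iint F_\tau(\omega-\omega')\,d\nu_h\,d\nu_h\le Z+\frac4{(\Gamma_*\tau)^2}.$$

For $\tau=32/(a\Gamma_*)$ the right side is below $1-a^2/100$. ∎

### D. Two dimensions: proof of Theorem 2

In $d=2$ the preceding argument gives only $|S|=O(1)$. We improve it by using the fact that a point mass dominates the weight in its own small neighbourhood.

Fix a compact $I$, a weight $Z>0$ and a number $0<\theta<1$. Put

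$$z=Z\sin^2(\theta/4),\qquad\eta=\tfrac12e^{-2/z}.$$

Let $S_\gamma$ be the set of $\omega$ for which some $h(\omega)\in I$ satisfies

$$\nu_{h(\omega)}(\{\omega\})\ge Z,\qquad\nu_{h(\omega)}(\{x:0<|x-\omega|\le\gamma\})\le\eta .$$

As $\gamma\downarrow0$, these sets increase to the set of all undamped frequencies of weight at least $Z$. We fix $\gamma$ and take $\tau$ large.

*Step 1: cells of similar states.* Divide $I$ into cells across which $h$ changes by at most $T/\ell$ and $m_\ell$ by at most $1/\ell$. Since $m_\ell$ is continuous, increasing and bounded by one in modulus, at most $C_1\tau$ cells are needed. The constant $C_1$ depends only on $\beta|I|$ and $t$.

For $h,h'$ in one cell, the relative entropies obey

$$D(w_{h'}\|w_h)+D(w_h\|w_{h'})=\beta\ell^2(h'-h)[m_\ell(h')-m_\ell(h)]\le1 .$$

Let $p$ and $p'$ be the averages of a function $0\le f(M)\le1$ under $w_h$ and $w_{h'}$. Monotonicity of relative entropy gives $p'\ln(1/p)\le1+\ln2$, and so

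$$p\ge e^{-2/p'}.\tag{16}$$

We apply this with $f(M)=\nu^M[F]$. Assign each $\omega\in S_\gamma$ to a cell containing $h(\omega)$.

*Step 2: frequencies in one cell are very close or well separated.* Suppose two of them satisfy $\theta/\tau\le|\omega-\omega'|\le\gamma/2$. Then

$$F(x)=F_{\tau/2}(x-\omega')\,\sin^2\frac{\theta(x-\omega)}{4|\omega-\omega'|}$$

is a $\tau$-test function. It vanishes at $\omega$, equals $\sin^2(\theta/4)$ at $\omega'$, and is at most $64/(\gamma\tau)^2$ for $|x-\omega|>\gamma$.

Equation (13), used at $h(\omega)$ and $h(\omega')$, gives $p\le\eta+o(1)$ and $p'\ge z-o(1)$. For large $\tau$ this contradicts Eq. (16), uniformly in the pair.

*Step 3: one cell has few separated frequencies.* Let $\omega_1,\dots,\omega_N$ belong to one cell and be more than $\gamma/2$ apart. For large $\tau$, $\sum_iF_\tau(x-\omega_i)\le2$ for all $x$.

By Eq. (13), the $i$th term has average at least $Z/2$ at $h(\omega_i)$. By Eq. (16), it has average at least $e^{-4/Z}$ at any fixed point of the cell. Hence $N\le2e^{4/Z}$.

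*Conclusion.* Choose a maximal separated family in each cell. By Step 2, intervals of length $2\theta/\tau$ around its members cover all the frequencies of that cell. The outer measure of $S_\gamma$ is therefore at most

$$C_1\tau\cdot2e^{4/Z}\cdot2\theta/\tau=4C_1e^{4/Z}\theta .$$

Outer measure is continuous along increasing unions. Let $\gamma\to0$, then $\theta\to0$, and take a countable union over $Z$ and $I$. ∎

### E. Zero temperature: proof of Theorem 4

*The limit.* Let $K_F$ be the purely atomic part of $K$, and let $N_b$ be the molecule number. Then

$$K/\delta=N_b+\delta^{-1/2}\sqrt\lambda\sum_j(b_j^\dagger O_j+{\rm h.c.})+\delta^{-1}K_F .$$

At finite $L$, each eigenvalue of $N_b$ has finite multiplicity and the coupling is $N_b$-bounded. Analytic perturbation theory in $\delta^{-1/2}$ therefore applies [16]. The first order vanishes. On the sectors $N_b=0$ and $N_b=1$, the second order gives the effective Hamiltonian

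$$\delta N_b+K_F-\lambda\sum_jO_j^\dagger O_j+\lambda\sum_{j,l}b_j^\dagger b_l[O_j,O_l^\dagger]
=\delta N_b+K_B+\lambda\sum_jb_j^\dagger b_j(1-n_j),$$

where we used $g_1=\lambda$. The remainder, and the rotation of the two subspaces, vanish as $\delta\to\infty$.

The ground state tends, in the graph norm of $N_b$, to the ground state $\Psi$ of $K_B$ with no molecules. An added molecule stays on its site. Hence $e^{i\delta\tau}G(\tau)$ tends to

$$\mathcal G_L(\tau)=\langle\Psi|e^{iK_B\tau}e^{-i(K_B+V)\tau}|\Psi\rangle,\qquad V=\lambda(1-n_0).\tag{17}$$

The Dyson series in $V$ converges uniformly in $L$. By Wick's theorem its terms are built from convergent Riemann sums, so the limit $L\to\infty$ exists.

*Part (b).* Evolution under $K_B+V$ conserves energy, so it raises $\langle K_B\rangle$ by at most $2\|V\|=2\lambda$. Every state orthogonal to $\Psi$ costs at least $E_0$. Thus $E_0(1-|\mathcal G_L|^2)\le2\lambda$. Moving $h$ within the gap leaves $\Psi$ unchanged, and $hM$ cancels in Eq. (17).

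*Part (a).* In Nambu variables, $V$ is the second quantization of $\mathsf v=-\lambda\sigma_z$ acting at the origin. Put $\mathfrak h'=\mathfrak h+\mathsf v$ and $W_\tau=e^{i\mathfrak h'\tau}e^{-i\mathfrak h\tau}$. Let $\Pi$ be the spectral projection of $\mathfrak h$ below $h$, and set $X_\tau=\Pi W_\tau(1-\Pi)$.

The overlap of two Slater determinants gives $|\mathcal G_L|^2=\det(1-X_\tau X_\tau^\dagger)$. Hence

$$|\mathcal G(\tau)|^2\le\exp(-\|X_\tau\|_2^2),\tag{18}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The inequality passes to $L=\infty$ by Fatou's lemma.

In infinite volume $\mathfrak h$ is absolutely continuous, and $\mathsf v$ has rank two. By the Kato–Rosenblum theorem [16], $W_\tau$ converges strongly to an isometry onto the absolutely continuous subspace of $\mathfrak h'$, which intertwines $\mathfrak h$ and $\mathfrak h'$. Let $\Pi'_>$ project onto the part of that subspace above $h$. Fatou's lemma gives

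$$\liminf_{\tau\to\infty}\|X_\tau\|_2\ge\|\Pi\,\Pi'_>\|_2 .$$

It remains to show that the right side is infinite.

Let $\rho(E)$ and $\rho'(E)$ be the $2\times2$ local densities of states of $\mathfrak h$ and $\mathfrak h'$ at the origin. As in Ref. [17],

$$\|\Pi\,\Pi'_>\|_2^2=\int_{E<h}\int_{E'>h}\frac{\operatorname{tr}[\rho(E)\,\mathsf v\,\rho'(E')\,\mathsf v]}{(E'-E)^2}\,dE\,dE'.\tag{19}$$

To see this, take spectral projections $P\le\Pi$ and $P'\le\Pi'_>$ on separated energy intervals. Then $PP'=\int_0^\infty e^{s\mathfrak h}P\,\mathsf v\,P'e^{-s\mathfrak h'}ds$. Compute the norm and let the intervals approach $h$.

Because $h$ is a regular value, the local Green matrix $\mathsf g(E)=\langle0|(\mathfrak h-E-i0)^{-1}|0\rangle$ is continuous near $h$. The matrix $1+\mathsf g(h)\mathsf v$ is invertible except for at most two values of $\lambda$. Apart from these, the resolvent identity gives, near $h$,

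$$\rho'=(1+\mathsf g\mathsf v)^{-1}\rho\,(1+\mathsf v\mathsf g^\dagger)^{-1}.$$

The numerator in Eq. (19) is then continuous at $E=E'=h$. Its value there is a rational function of $\lambda$, equal to $\lambda^2\operatorname{tr}(\rho\sigma_z\rho\sigma_z)+O(\lambda^3)$.

The leading coefficient is a double integral of $|\langle u_k|\sigma_z|u_{k'}\rangle|^2$ over the Fermi surface, with positive weights, where $u_k$ are the band spinors. At $k=k'$ the integrand equals $\bar\xi_k^2/(\bar\xi_k^2+\Delta^2)$, or $1$ if $\Delta=0$. The coefficient is therefore positive, and the numerator is positive for all but finitely many $\lambda$.

For those $\lambda$, Eq. (19) diverges logarithmically at $E=E'=h$. Equation (18) then gives $\mathcal G(\tau)\to0$. ∎

## VII. Discussion

The linear frequency–detuning law of Ref. [2] survives in the full quantum model at large positive detuning, and Eq. (6) gives its exact mean frequency. The indefinite persistence of an imbalance-dependent oscillation does not survive in the regimes of Theorems 2 and 4. A measurement of imbalance by this method has a finite time window, which Eqs. (7) and (10) bound from both sides in one dimension.

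The results have the following limits.

- Theorems 2 and 3 vary $h$ at fixed $\mu$ and $\Delta$. They allow undamped lines that do not move with $h$, as occurs for $g_2=0$.
- In two dimensions below $c_0t$, Theorem 2 is conditional on (B). We do not expect (B) in a superfluid with algebraic correlations.
- We prove no damping in three dimensions at $T>0$.
- Theorem 4 concerns the broad-resonance zero crossing with a static pair field. Damping at $T=0$ for general couplings remains open.

The proofs of Theorems 2 and 3 use only a light cone, property (B), a conserved charge that commutes with the probe, and a positive sum rule. They should therefore carry over to other collective modes of low-dimensional lattice gases.

## Appendix: Proof of Lemma 1

It suffices to treat large $r$. All constants below depend only on $\beta t$.

### 1. One dimension

We use quantum belief propagation [18] at a sequence of cuts, as in Ref. [12].

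Fold the ring into a chain of rungs $\{k,-k\}$, and apply a Jordan–Wigner transformation in rung order. Neighbouring rungs are coupled by operators of norm at most $4t$. The observable $X$ acts on rungs up to $r$. All rings with $L\ge5r$ have identical terms up to rung $2r$.

*Removing one coupling.* Let $V$ be one such coupling and $K_\theta=K'+\theta V$. In the eigenbasis of $K_\theta$ one checks that

$$\partial_\theta e^{-\beta K_\theta}=-\frac\beta2\{\Phi_\theta,e^{-\beta K_\theta}\},\qquad\Phi_\theta=\int f(s)\,e^{iK_\theta s}Ve^{-iK_\theta s}ds .$$

Here $f(s)=\frac2{\pi\beta}\ln\coth\frac{\pi|s|}{2\beta}$, whose Fourier transform is $\tanh(\beta\omega/2)/(\beta\omega/2)$. It is a probability density with exponential tails.

Integrating in $\theta$ gives $e^{-\beta(K'+V)}=Ue^{-\beta K'}U^\dagger$, with $\|U^{\pm1}\|\le\kappa:=e^{2\beta t}$.

Now restrict the evolution in $\Phi_\theta$ to $w$ rungs on each side of the cut. This gives an operator $\tilde U$ supported on those rungs and determined by the terms there. It obeys the same norm bounds. The Lieb–Robinson bound gives $\|U-\tilde U\|\le Ce^{-cw}$.

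*Removing $N$ couplings.* Cut after the rungs $r+(2k-1)w$ for $k=1,\dots,N$, with $2Nw\le r$. The operators $\tilde U_k$ and $X$ have disjoint supports. The cut system has a product Gibbs state $\sigma=\sigma_0\otimes\cdots\otimes\sigma_N$.

Put $A_k=\tilde U_k^\dagger\tilde U_k$, so that $\kappa^{-2}\le A_k\le\kappa^2$. Then

$$\langle X\rangle=\frac{\sigma(XA_1\cdots A_N)}{\sigma(A_1\cdots A_N)}+O\big(N\kappa^{4N}e^{-cw}\big)\|X\|.\tag{A1}$$

Trace out the pieces from the far end, using

$$R_N=\operatorname{tr}_N(\sigma_NA_N),\qquad R_k=\mathcal T_kR_{k+1}:=\operatorname{tr}_k(\sigma_kA_kR_{k+1}).$$

The ratio in Eq. (A1) becomes $\sigma_0(XR_1)/\sigma_0(R_1)$. The size $L$ enters only through $R_N$, which lies between $\kappa^{-2}$ and $\kappa^2$.

*Contraction.* The operators $A_k$ and $R_{k+1}$ act on different rungs. For $R\ge0$ it follows that

$$\kappa^{-2}\sigma_k(R)\le\mathcal T_kR\le\kappa^2\sigma_k(R).\tag{A2}$$

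Suppose $\alpha R\le R'\le\alpha'R$, and put $\alpha_*=\sigma_k(R')/\sigma_k(R)$. Applying Eq. (A2) to $R'-\alpha R$, to $\alpha'R-R'$ and to $R$ gives

$$[\alpha+\kappa^{-4}(\alpha_*-\alpha)]\,\mathcal T_kR\ \le\ \mathcal T_kR'\ \le\ [\alpha'-\kappa^{-4}(\alpha'-\alpha_*)]\,\mathcal T_kR .$$

The interval $[\alpha,\alpha']$ thus shrinks by the factor $1-\kappa^{-4}$ at each step. For two rings it starts as $[\kappa^{-4},\kappa^4]$. Their ratios in Eq. (A1) therefore differ by at most $2\kappa^8(1-\kappa^{-4})^{N-1}\|X\|$.

Choose $N=\lfloor c'\sqrt r\rfloor$ and $w=\lfloor r/2N\rfloor$, with $c'$ small. This gives $\varepsilon(r)=Ce^{-c''\sqrt r}$.

### 2. Two dimensions

We use the standard expansion in the hopping [19]. Let $K_0$ be $K$ without the hopping on bonds that are not contained in $B_r$.

For a set $Y$ of these bonds, collect the terms in the Duhamel series for $e^{-\beta K}$ in which exactly the bonds of $Y$ occur. Let $D_Y$ be their sum divided by $\operatorname{tr}e^{-\beta K_0}$. Hölder's inequality gives

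$$\|D_Y\|_1\le u^{|Y|},\qquad u=e^{2\beta t}-1,$$

whatever the on-site terms are. Traces factorize over components that are connected neither to each other nor through $B_r$. Hence

$$\langle X\rangle=\frac{\mathcal N(X)}{\mathcal N(1)},\qquad\mathcal N(X)=\sum_Y\operatorname{tr}(XD_Y)\,\Xi(Y).$$

The sum runs over those $Y$ whose components all touch $B_r$. The factor $\Xi(Y)$ is the polymer partition function of the sites outside $B_r\cup Y$, divided by that of the sites outside $B_r$.

The denominator $\mathcal N(1)$ is the ratio of the partition functions with and without the bonds leaving $B_r$. In the decoupled state, hopping on these bonds has zero mean by fermion parity. The Peierls–Bogoliubov inequality then gives $\mathcal N(1)\ge1$.

For $u$ below an absolute constant, the Kotecký–Preiss theorem [19] expands $\ln\Xi(Y)$ in clusters touching $Y$. The clusters through a given site that have at least $k$ bonds contribute at most $e^{-k}$ in absolute value. Thus $|\ln\Xi(Y)|\le|Y|$.

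If $|Y|\le r/2$, only clusters with at least $r/2$ bonds distinguish two tori of side at least $5r$. Their values of $\ln\Xi(Y)$ then differ by at most $2|Y|e^{-r/2}$. Bounding the terms with $|Y|>r/2$ directly on each torus, we obtain

$$|\mathcal N_L(X)-\mathcal N_{L'}(X)|\le4\|X\|e^{-r/2}\sup_L\sum_Y(e^2u)^{|Y|}\le4\|X\|e^{-r/2+Cur}.$$

The last step counts connected bond sets attached to the $O(r)$ boundary sites of $B_r$. For small $u$, this proves (B) with $\varepsilon(r)=Ce^{-r/4}$. ∎
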